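\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FF}{F^{\mathrm{Frob}}}
\newcommand{\sfD}{\mathsf{d}}
\newcommand{\sfQ}{\mathsf{q}}
\newcommand{\sfB}{\mathsf{b}}

\title[Dilaton equation and the second Dubrovin--Zhang bracket]{Dilaton equation, linearized flows, and the order of the second Dubrovin--Zhang bracket}
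\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The second Poisson bracket of the Dubrovin--Zhang hierarchy is obtained from a bracket of hydrodynamic type by a singular change of variables. By construction, its genus $g$ part is a differential operator of order at most $3g+1$. Hern\'andez Iglesias and Shadrin proved that the order is in fact at most $2g+1$, that is, the bracket has no terms of negative degree.

We give a short proof of their theorem. The dilaton equation yields a linear differential equation for the bracket in the dispersion parameter, which bounds the order by $2g+2$, and the one remaining coefficient vanishes because it is both symmetric and skew-symmetric. Like the original proof, ours uses the polynomiality of the equations of the hierarchy. It needs neither the Liu--Pandharipande relations, nor the bi-Hamiltonian recursion, nor homogeneity in positive genus.
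\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Dubrovin--Frobenius manifold \cite{Dub96} carries two compatible Poisson operators of hydrodynamic type and a hierarchy of first order equations for its flat coordinates $v^\alpha$ that is Hamiltonian with respect to both. In the semi-simple case Dubrovin and Zhang \cite{DZ01} added dispersion to this hierarchy by passing to new dependent variables
\begin{align}\label{eq:quasiMiura}
w^\alpha=v^\alpha+\sum_{g\geq 1}\epsilon^{2g}Q^\alpha_g(v,v_1,\dots,v_{3g}),\qquad v_s=\partial_x^sv.
\end{align}
The functions $Q^\alpha_g$ have poles, and Dubrovin and Zhang conjectured that these poles cancel in the equations, the Hamiltonians, and the brackets.

Buryak, Posthuma, and Shadrin \cite{BPS12} proved this for everything except the second bracket. In the coordinates $w$ the latter has the form $B=\sum_{g\geq0}\epsilon^{2g}\sum_{s=0}^{3g+1}B_{g,s}\partial_x^s$, where $B_{g,s}$ has differential degree $2g+1-s$. So it can be polynomial only if
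\begin{align}\label{eq:goal}
B_{g,s}=0\qquad\text{for } s\geq 2g+2.
\end{align}
This vanishing is the main theorem of Hern\'andez Iglesias and Shadrin \cite{HS22}. Their proof combines the results of \cite{BPS12} with the bi-Hamiltonian recursion, homogeneity in all genera, and three families of tautological relations that come from the work of Liu and Pandharipande \cite{LP11}. Later Liu, Wang, and Zhang \cite{LWZ21} proved that $B$ is polynomial, using Virasoro symmetries and their theory of variational bi-Hamiltonian cohomology. This gives a second, much longer, route to \eqref{eq:goal}. The explicit description of the bracket by Buryak and Rossi \cite{BR24} takes \cite{LWZ21} as an input.

The purpose of this paper is to derive \eqref{eq:goal} by elementary means. We have $B=LKL^*$, where $K$ is the dispersionless bracket and $L$ is the linearization of \eqref{eq:quasiMiura}. The difficulty is that $L$ has order $3g$ in genus $g$. Our main observation is that its logarithmic derivative
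\begin{align*}
\Lambda=\epsilon\frac{\partial L}{\partial\epsilon}\,L^{-1}
\end{align*}
has order at most $2g+1$, because the dilaton equation expresses it through the linearized flows of the hierarchy. Since $\epsilon\,\partial B/\partial\epsilon=\Lambda B+B\Lambda^*$, an induction on $g$ leaves a single coefficient to be examined, and this takes a few lines of linear algebra.

Besides the standard facts that enter the construction of the hierarchy, we quote one result, the polynomiality of the equations from \cite{BPS12}. It does not involve the second bracket, and it is also used in \cite{HS22}. Some of our techniques are borrowed as well. The passage to the genus expansion in the time variables is a step of the proof in \cite{HS22}, and the study of functions of jets through their values on the topological solution is familiar from \cite{BDGR20,BS24}. Comparing the terms of highest order to constrain a Hamiltonian operator of a given flow is a classical device; for scalar equations see e.~g.~\cite{LWuZ08}.

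\subsection{Organization of the paper}
Section~\ref{sec:operators} fixes the notation for differential operators. Sections~\ref{sec:DZ} and~\ref{sec:second} recall the hierarchy and its second bracket. In Section~\ref{sec:linearized} we derive two differential equations for $L$, and in Section~\ref{sec:vanishing} we deduce \eqref{eq:goal} from them.

\section{Differential operators}\label{sec:operators}

Let $V$ be a complex vector space with a basis $e_1,\dots,e_N$ and a non-degenerate symmetric bilinear form $\eta$. Repeated Greek indices are summed over.

Let $\mathcal R$ be a commutative $\mathbb C$-algebra with a derivation $\partial_x$. An \emph{operator over $\mathcal R$} is a series
\begin{align*}
P=\sum_{g\geq0}\epsilon^{2g}\sum_{s\geq0}P_{g,s}\partial_x^s,\qquad P_{g,s}\in\End(V)\otimes\mathcal R,
\end{align*}
in which each inner sum is finite. The adjoint is defined by $(M\partial_x^s)^*=(-\partial_x)^s\circ M^*$, where $M^*$ is the adjoint of the matrix $M$ with respect to $\eta$. We regard a Poisson operator $P^{\alpha\beta}$ as the operator with entries $P^{\alpha\mu}\eta_{\mu\beta}$, so that skew-symmetry reads $P^*=-P$.

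\begin{definition}
An operator $P$ is \emph{admissible} if $P_{g,s}=0$ for all $s\geq 2g+2$. Equivalently, for every $s\geq1$ the coefficient of $\partial_x^s$ in $P$ is divisible by $\epsilon^{s-1}$.
\end{definition}

We use two algebras. The first is $\cT=\mathbb C[[t^\alpha_p\mid 1\leq\alpha\leq N,\ p\geq0]]$ with $\partial_x=\partial/\partial t^1_0$. For an operator $P$ over $\cT$ we denote the coefficient of $\epsilon^{2g}$ by $P^{[g]}$, and the derivatives $\partial P/\partial\epsilon$ and $\partial P/\partial t^\alpha_p$ are taken coefficientwise.

The second is the algebra $\cJ_u$ of functions of jets. Its elements are formal power series in finitely many of the variables $u^\alpha_s-\delta^\alpha_1\delta_{s,1}$, $s\geq0$, and $\partial_x=\sum_s u^\alpha_{s+1}\partial/\partial u^\alpha_s$. It contains the differential polynomials $\mathbb C[[u_0]][u_1,u_2,\dots]$, which are graded by $\deg u^\alpha_s=s$. The homogeneous differential rational functions used in \cite{HS22} also embed into $\cJ_u$, by expansion at $u^1_1=1$.

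\section{Dubrovin--Zhang hierarchy}\label{sec:DZ}

We refer to \cite{DZ01,BPS12} for the material recalled in the first two subsections.

\subsection{The potential and the principal hierarchy}
Fix a semi-simple cohomological field theory (CohFT) $\{c_{g,n}\}$ on $(V,\eta)$ with unit $e_1$. The letters $a,b$ stand for pairs $(\alpha,p)$, and we write $t^a=t^\alpha_p$ and $\partial_a=\partial/\partial t^a$. The potential
\begin{align*}
F=\sum_{g\geq0}\epsilon^{2g}F_g,\qquad
F_g=\sum_{\substack{n\geq0\\2g-2+n>0}}\frac1{n!}\sum_{p_1,\dots,p_n\geq0}\ \int_{\overline{\mathcal M}_{g,n}}c_{g,n}(e_{\alpha_1}\otimes\dots\otimes e_{\alpha_n})\prod_{i=1}^n\psi_i^{p_i}t^{\alpha_i}_{p_i},
\end{align*}
satisfies the dilaton equation
\begin{align}\label{eq:dilaton}
\frac{\partial F}{\partial t^1_1}=\epsilon\frac{\partial F}{\partial\epsilon}+\sum_at^a\partial_aF-2F+\epsilon^2\frac N{24}.
\end{align}
Define two $V$-valued series by $w^\alpha=\eta^{\alpha\beta}\partial^2F/\partial t^\beta_0\partial t^1_0$ and $v=w|_{\epsilon=0}$. The string equation gives
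\begin{align}\label{eq:coordinates}
v^\alpha_s=\partial_x^sv^\alpha=\delta^\alpha_1\delta_{s,1}+t^\alpha_s+O(t^2).
\end{align}

Let $\FF(v)$ be the value of $F_0$ at $t_0=v$, $t_1=t_2=\dots=0$, and introduce the matrices
\begin{align*}
\Phi^\alpha_\beta=\eta^{\alpha\mu}\frac{\partial^2\FF}{\partial v^\mu\partial v^\beta},\qquad
C_\gamma=\frac{\partial\Phi}{\partial v^\gamma},\qquad
X=\partial_x(\Phi)=v_1^\gamma C_\gamma.
\end{align*}
The matrix $C_\gamma$ is the multiplication by $e_\gamma$ in a commutative associative Frobenius algebra with unit $e_1$, so
\begin{align}\label{eq:Frobenius}
C_\gamma^*=C_\gamma,\qquad C_\beta C_\gamma=C_\gamma C_\beta,\qquad C_\beta e_\gamma=C_\gamma e_\beta,\qquad C_\gamma e_1=e_\gamma.
\end{align}
The topological recursion relation in genus $0$ implies that $\eta^{\alpha\mu}\partial^2F_0/\partial t^\mu_0\partial t^\beta_0=\Phi^\alpha_\beta(v)$. Hence $v$ satisfies the primary equations of the principal hierarchy,
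\begin{align}\label{eq:primary}
\frac{\partial v}{\partial t^\gamma_0}=\partial_x(\Phi e_\gamma)=Xe_\gamma.
\end{align}

\subsection{The full hierarchy}
By the $(3g-2)$-property, the series $w$ and $v$ are related by a transformation \eqref{eq:quasiMiura} with $Q^\alpha_g\in\cJ_v$. It identifies $\cJ_w[[\epsilon^2]]$ with $\cJ_v[[\epsilon^2]]$, and it turns the principal hierarchy into the Dubrovin--Zhang hierarchy, whose equations are polynomial in the following sense.

\begin{theorem}[\cite{BPS12}]\label{thm:BPS}
For every $a$ we have
\begin{align}\label{eq:flows}
\partial_aw=W_a(w,w_1,w_2,\dots;\epsilon),
\end{align}
where $W_a$ is a $V$-valued series in $\epsilon^2$ in which the coefficient of $\epsilon^{2g}$ is a differential polynomial of degree $2g+1$.
\end{theorem}

\subsection{From jets to times}
We \emph{evaluate} an operator over $\cJ_v$ or $\cJ_w$ by substituting the series $\partial_x^sv$ or $\partial_x^sw$ for the jet variables. The result is an operator over $\cT$. Evaluation commutes with $\partial_x$, hence with products and adjoints, and it is compatible with the identification \eqref{eq:quasiMiura}.

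\begin{lemma}\label{lem:times}
(1) An operator over $\cJ_w$ is admissible if and only if its evaluation is admissible.

(2) An operator over $\cT$ that annihilates $\partial_bv$ for all $b$ is zero.
\end{lemma}

\begin{proof}
By \eqref{eq:coordinates}, for every $m$ the square matrix $J_m=(\partial v^\alpha_s/\partial t^\beta_p)_{s,p\leq m}$ is the identity at $t=0$, so it is invertible over $\cT$. In particular, a non-zero function of jets remains non-zero after substitution of the series $v$. Since $w=v+O(\epsilon^2)$, evaluation preserves the lowest power of $\epsilon$ occurring in an element of $\cJ_w[[\epsilon^2]]$. This proves (1).

In (2) we can treat each power of $\epsilon$ separately, because $v$ does not depend on $\epsilon$. If $\sum_{s=0}^mP_s\partial_x^s$ annihilates all $\partial_bv$, then $(P_0,\dots,P_m)J_m=0$, so all $P_s$ vanish.
\end{proof}

\section{The second bracket}\label{sec:second}

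Assume now that the CohFT is conformal. We need only the following consequence in genus $0$: there are a constant $\sfD$ and an Euler vector field $E^\alpha=\sfQ^\alpha_\beta v^\beta+\sfB^\alpha$, with constant $\sfQ$ and $\sfB$, such that $\sfQ+\sfQ^*=2-\sfD$ and
\begin{align}\label{eq:Euler}
E^\gamma\frac{\partial\FF}{\partial v^\gamma}=(3-\sfD)\FF+\text{a quadratic polynomial}.
\end{align}
Put $U=E^\gamma C_\gamma$ and $R=\frac{\sfD-1}2+\sfQ$, so that $R+R^*=1$. The second Poisson operator of the principal hierarchy \cite{Dub96} is
\begin{align}\label{eq:K}
K=U\partial_x+XR^*.
\end{align}
With upper indices this is the usual formula $K^{\alpha\beta}=E^\gamma c^{\alpha\beta}_\gamma\partial_x+c^{\alpha\mu}_\gamma R^\beta_\mu v^\gamma_1$, where $c^{\alpha\beta}_\gamma=(C_\gamma)^\alpha_\mu\eta^{\mu\beta}$.

\begin{definition}
The \emph{second Dubrovin--Zhang bracket} is the operator
\begin{align}\label{eq:B}
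B=LKL^*,\qquad L^\alpha_\beta=\sum_{s\geq0}\frac{\partial w^\alpha}{\partial v^\beta_s}\partial_x^s,
\end{align}
rewritten as an operator over $\cJ_w$ by means of \eqref{eq:quasiMiura}.
\end{definition}

From here on all operators are evaluated, unless we say otherwise. Note that $K$ does not depend on $\epsilon$ and that $L^{[0]}=1$. The next lemma says that $K$ is skew-symmetric and is preserved by the flows \eqref{eq:primary}. Both facts go back to \cite{Dub96}, and we check them directly.

\begin{lemma}\label{lem:K}
We have $K^*=-K$ and
\begin{align}\label{eq:Kflow}
\frac{\partial K}{\partial t^\gamma_0}=\partial_x\circ C_\gamma K-KC_\gamma\partial_x.
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:Euler} twice, we get $U=R\Phi+\Phi R^*+\mathrm{const}$. Hence $\partial_x(U)=RX+XR^*$, and
\begin{align}\label{eq:K2}
K=\partial_x\circ U-RX=-K^*.
\end{align}
Let $Y=C_\gamma X=XC_\gamma$. By \eqref{eq:primary} and associativity, $\partial\Phi/\partial t^\gamma_0=(Xe_\gamma)^\mu C_\mu=Y$. So the left hand side of \eqref{eq:Kflow} is
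\begin{align*}
(RY+YR^*)\partial_x+\partial_x(Y)R^*=\partial_x\circ YR^*+RY\partial_x.
\end{align*}
On the right hand side we use \eqref{eq:K} in the first term and \eqref{eq:K2} in the second. As $C_\gamma$ commutes with $U$, we obtain
\[
\partial_x\circ C_\gamma(U\partial_x+XR^*)-(\partial_x\circ U-RX)C_\gamma\partial_x=\partial_x\circ YR^*+RY\partial_x.\qedhere
\]
\end{proof}

\section{Linearized flows and the dilaton equation}\label{sec:linearized}

Define the linearization $\ell_a$ of the flow \eqref{eq:flows} and the operator $\Lambda$ by
\begin{align}\label{eq:Lambda}
(\ell_a)^\alpha_\beta=\sum_{s\geq0}\frac{\partial W_a^\alpha}{\partial w^\beta_s}\partial_x^s,\qquad
\Lambda=\ell_{(1,1)}-\sum_at^a\ell_a-1.
\end{align}
The sum over $a$ is well defined, since a monomial is divisible by only finitely many $t^a$. We abbreviate $\ell_{(\gamma,0)}$ to $\ell_\gamma$. Linearizing \eqref{eq:primary}, we find
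\begin{align}\label{eq:ell0}
\ell^{[0]}_\gamma=\partial_x\circ C_\gamma,\qquad \big(\ell^{[0]}_\gamma\big)^*=-C_\gamma\partial_x.
\end{align}

\begin{proposition}\label{prop:L}
The operators $\ell_a$ and $\Lambda$ are admissible, $\Lambda^{[0]}=0$, and
\begin{align}\label{eq:L}
\epsilon\frac{\partial L}{\partial\epsilon}=\Lambda L,\qquad
\frac{\partial L}{\partial t^\gamma_0}=\ell_\gamma L-L\ell_\gamma^{[0]}.
\end{align}
\end{proposition}

\begin{proof}
A differential polynomial of degree $2g+1$ does not depend on $w_s$ for $s\geq2g+2$. So the operators $\ell_a$ are admissible by Theorem~\ref{thm:BPS} and Lemma~\ref{lem:times}(1), and therefore $\Lambda$ is admissible as well.

Applying $\partial_b$ to \eqref{eq:quasiMiura} and \eqref{eq:flows}, we get by the chain rule
\begin{align}\label{eq:chain}
\partial_bw=L(\partial_bv),\qquad \partial_a\partial_bw=\ell_a(\partial_bw),\qquad \partial_a\partial_bv=\ell^{[0]}_a(\partial_bv),
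\end{align}
where the third identity is the second one at $\epsilon=0$. The components of $\partial_bw$ are third derivatives of $F$. Differentiating the dilaton equation \eqref{eq:dilaton} three times replaces the coefficient $-2$ by $-2+3=1$, so
\begin{align*}
\epsilon\frac{\partial}{\partial\epsilon}\partial_bw=\Big(\partial_{(1,1)}-\sum_at^a\partial_a-1\Big)\partial_bw=\Lambda(\partial_bw).
\end{align*}
Now differentiate the first identity in \eqref{eq:chain} with respect to $\epsilon$ and to $t^\gamma_0$. This gives, for all $b$,
\begin{align*}
\epsilon\frac{\partial L}{\partial\epsilon}(\partial_bv)=\Lambda L(\partial_bv),\qquad
\Big(\frac{\partial L}{\partial t^\gamma_0}+L\ell^{[0]}_\gamma\Big)(\partial_bv)=\ell_\gamma L(\partial_bv),
\end{align*}
and \eqref{eq:L} follows from Lemma~\ref{lem:times}(2). At $\epsilon=0$ the first equation in \eqref{eq:L} reads $\Lambda^{[0]}=0$.
\end{proof}

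\begin{example}
For the trivial CohFT we have $w=v+\frac{\epsilon^2}{24}\partial_x^2\log v_1+O(\epsilon^4)$, so $\Lambda^{[1]}=2L^{[1]}$ has the leading term $(12v_1)^{-1}\partial_x^3$. In the recursion $2gL^{[g]}=\sum_{h=1}^g\Lambda^{[h]}L^{[g-h]}$ only the summand $h=1$ reaches the order $3g$. Hence $L^{[g]}$ has the leading term $\frac1{g!}(24v_1)^{-g}\partial_x^{3g}$. At $t=0$ we recover the well-known value $\int_{\overline{\mathcal M}_{g,1}}\psi_1^{3g-2}=1/(24^gg!)$.
\end{example}

\section{Vanishing of the terms of negative degree}\label{sec:vanishing}

We transfer the two equations \eqref{eq:L} to $B$. The first of them bounds the order of $B^{[g]}$ by $2g+2$, and the second, together with skew-symmetry, lowers this bound by one.

\begin{proposition}\label{prop:order}
We have $\ord B^{[g]}\leq2g+1$ for all $g\geq0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:K} and \eqref{eq:ell0}, we have $K^*=-K$ and $\partial K/\partial t^\gamma_0=\ell_\gamma^{[0]}K+K(\ell_\gamma^{[0]})^*$. Also, $\partial K/\partial\epsilon=0$. Hence $B=LKL^*$ satisfies $B^*=-B$, and the Leibniz rule and \eqref{eq:L} give
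\begin{align}
\epsilon\frac{\partial B}{\partial\epsilon}&=\Lambda B+B\Lambda^*,\label{eq:Beps}\\
\frac{\partial B}{\partial t^\gamma_0}&=\ell_\gamma B+B\ell_\gamma^*.\label{eq:Bt}
\end{align}

We use induction on $g$. The operator $B^{[0]}=K$ has order at most $1$. Let $g\geq1$, and suppose that the bound holds in all smaller genera. Then for any admissible operator $P$ we have
\begin{align}\label{eq:bound}
\ord\sum_{h=1}^g\Big(P^{[h]}B^{[g-h]}+B^{[g-h]}\big(P^{[h]}\big)^*\Big)\leq 2g+2,
\end{align}
since each product has order at most $(2h+1)+(2(g-h)+1)$.

Take $P=\Lambda$. By \eqref{eq:Beps} and $\Lambda^{[0]}=0$, the sum in \eqref{eq:bound} equals $2gB^{[g]}$. Thus
\begin{align*}
B^{[g]}=T\partial_x^{2g+2}+\text{terms of lower order}
\end{align*}
for some matrix $T$. As $B^*=-B$ and $2g+2$ is even, $T^*=-T$.

Now take $P=\ell_\gamma$. By \eqref{eq:Bt} and \eqref{eq:ell0}, the sum in \eqref{eq:bound} equals
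\begin{align*}
\frac{\partial B^{[g]}}{\partial t^\gamma_0}-\partial_x\circ C_\gamma B^{[g]}+B^{[g]}C_\gamma\partial_x.
\end{align*}
The coefficient of $\partial_x^{2g+3}$ in this operator is $TC_\gamma-C_\gamma T$, so $T$ commutes with every $C_\gamma$. Write $Te_1=y^\beta e_\beta$. By \eqref{eq:Frobenius},
\begin{align*}
Te_\gamma=TC_\gamma e_1=C_\gamma Te_1=y^\beta C_\gamma e_\beta=y^\beta C_\beta e_\gamma.
\end{align*}
Hence $T=y^\beta C_\beta$, and so $T^*=T$. We conclude that $T=0$, which completes the induction.
\end{proof}

It remains to return to the coordinates $w$.

\begin{theorem}\label{thm:main}
Let $B^{\alpha\beta}=\sum_{g\geq0}\epsilon^{2g}\sum_{s\geq0}B^{\alpha\beta}_{g,s}\partial_x^s$ be the second Dubrovin--Zhang bracket of a conformal semi-simple CohFT, written in the coordinates $w$. Then $B^{\alpha\beta}_{g,s}=0$ whenever $g\geq0$ and $s\geq2g+2$.
\end{theorem}

\begin{proof}
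Proposition~\ref{prop:order} says that the evaluation of $B$ is admissible. By Lemma~\ref{lem:times}(1), $B$ is admissible as an operator over $\cJ_w$.
\end{proof}

\begin{remark}
Semi-simplicity entered only through Theorem~\ref{thm:BPS}. For an arbitrary CohFT, the statement of that theorem is derived in \cite[Theorem 4.7]{BS24} from a family of conjectural tautological relations, whose proof was completed in \cite{BSS24}. With this input in place of \cite{BPS12}, the same argument proves Theorem~\ref{thm:main} for every conformal CohFT.
\end{remark}

\begin{thebibliography}{BDGR20}

\bibitem[BDGR20]{BDGR20}
A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, and P.~Rossi.
Integrable systems of double ramification type.
\emph{Int. Math. Res. Not.}, 2020(24):10381--10446, 2020.

\bibitem[BPS12]{BPS12}
A.~Buryak, H.~Posthuma, and S.~Shadrin.
A polynomial bracket for the Dubrovin--Zhang hierarchies.
\emph{J. Differential Geom.}, 92(1):153--185, 2012.

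\bibitem[BR24]{BR24}
A.~Buryak and P.~Rossi.
Bihamiltonian structure of the DR hierarchy in the semisimple case.
arXiv:2408.12397, 2024.

\bibitem[BS24]{BS24}
A.~Buryak and S.~Shadrin.
Tautological relations and integrable systems.
\emph{\'Epijournal G\'eom. Alg\'ebrique}, 8, Article No.~12, 2024.

\bibitem[BSS24]{BSS24}
X.~Blot, A.~Sauvaget, and S.~Shadrin.
The master relation for polynomiality and equivalences of integrable systems.
arXiv:2406.16632, 2024.

\bibitem[Dub96]{Dub96}
B.~Dubrovin.
Geometry of 2D topological field theories.
In \emph{Integrable systems and quantum groups}, Lecture Notes in Math. 1620, pages 120--348. Springer, 1996.

\bibitem[DZ01]{DZ01}
B.~Dubrovin and Y.~Zhang.
Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants.
arXiv:math/0108160, 2001.

\bibitem[HS22]{HS22}
F.~Hern\'andez Iglesias and S.~Shadrin.
Bi-Hamiltonian recursion, Liu--Pandharipande relations, and vanishing terms of the second Dubrovin--Zhang bracket.
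\emph{Comm. Math. Phys.}, 392(1):55--87, 2022.

\bibitem[LP11]{LP11}
X.~Liu and R.~Pandharipande.
New topological recursion relations.
\emph{J. Algebraic Geom.}, 20(3):479--494, 2011.

\bibitem[LWuZ08]{LWuZ08}
S.-Q.~Liu, C.-Z.~Wu, and Y.~Zhang.
On properties of Hamiltonian structures for a class of evolutionary PDEs.
\emph{Lett. Math. Phys.}, 84:47--63, 2008.

\bibitem[LWZ21]{LWZ21}
S.-Q.~Liu, Z.~Wang, and Y.~Zhang.
Linearization of Virasoro symmetries associated with semisimple Frobenius manifolds.
arXiv:2109.01846, 2021.

\end{thebibliography}

\end{document}
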